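\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Prob}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Disordered sandpiles]{Mixing and cut-off for sandpiles with disordered driving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 82C20, 60B15, 60J27}
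\keywords{Abelian sandpile model, random walk on a group, spectral gap, cut-off phenomenon, unique continuation}

\begin{document}

\begin{abstract}
Sandpile dynamics are studied on the $m\times m$ grid, with periodic or open boundary, when each site receives chips at its own rate, the rates being independent and fixed in time. The logarithm of the relaxation time is determined up to constants for every law of the rates which reaches down to zero. If sand is added only on a random set of any fixed density $p\in(0,1)$, the chain remains irreducible, but its mixing time grows from order $\log m$ to $\exp(\Theta(\sqrt{\log m}))$. For uniformly distributed rates it is $\exp(\Theta((\log m)^{1/3}))$. In the diluted case on the torus, a total variation cut-off is proved for all $m$ outside a set of logarithmic density zero. The main tool is a unique continuation estimate, from a random set, for functions which are harmonic modulo 1.
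\end{abstract}

\maketitle

\section{Introduction}

The abelian sandpile of Bak, Tang and Wiesenfeld \cite{BTW88} and Dhar \cite{D90} is a basic model of self-organized criticality. Chips are placed on the vertices of a finite connected graph, one vertex of which is a sink. A non-sink vertex with at least as many chips as incident edges topples by sending a chip along each edge, and chips reaching the sink disappear. The system is driven by adding chips one at a time, toppling after each addition until no vertex can topple. The uniform measure on recurrent states is stationary no matter where the chips are added. The approach to this measure, on the other hand, depends on the driving.

For uniform driving the approach is well understood. Hough, Jerison and Levine \cite{HJL19} found the mixing time and proved a cut-off on the square torus. Hough and Son \cite{HS21} extended this to periodic tilings and to open boundaries, and showed that in the plane the boundary condition does not alter the leading term. This article asks whether the same stability holds under disorder in the driving. The time scale is shown to be unstable: switching off an arbitrarily small random fraction of the sites slows the chain by a factor larger than any power of $\log m$. The new scale is identified, and it has the same form however large the fraction switched off, provided that it is less than one. The cut-off itself is shown to survive dilution for most $m$.

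\subsection{Precise statement of results}

\subsubsection{Graphs and driving rates}
Two graphs are considered.
\begin{enumerate}
\item (Torus boundary condition) $\bT_m=(\zed/m\zed)^2$, with sink at $0$.
\item (Open boundary condition) $\sT_m$ is obtained from $\zed^2$ by merging all sites outside $\{1,\dots,m-1\}^2$ into the sink.
\end{enumerate}
In either case $V$ is the set of non-sink vertices and $\sG$ is the group of recurrent states.

Let $(r_x)_{x\in V}$ be independent random variables in $[0,1]$ with distribution function $F$, and assume that
\begin{equation}\label{F_assumption}
F(0)<1,\qquad F(s)>0\ \text{ for all } s>0.
\end{equation}
The rates are sampled once. Chips are then added at each $x$ at the times of an independent Poisson process of rate $r_x$. One unit of time thus corresponds to order $m^2$ additions. The phrase `with high probability' refers to the rates, in the limit $m\to\infty$.

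\subsubsection{Convergence of probability measures}
Given the rates, the dynamics started from a recurrent state form a random walk $X_t$ on $\sG$. Let $\bU$ be the uniform measure, and put
\[
d(t)=\max_{A\subset\sG}|\Prob(X_t\in A)-\bU(A)|,\qquad t_{\mix}(\epsilon)=\inf\{t: d(t)\le\epsilon\}.
\]
These do not depend on the initial state. Write $t_{\mix}=t_{\mix}(\frac1{2e})$, and let $\gap$ be the spectral gap of the generator, given by (\ref{gap_formula}) below. When all rates equal 1, the gap has order 1 and the mixing time has order $\log m$ \cite{HJL19}, \cite{HS21}.

\subsubsection{The Lifshitz scale}
Define
\[
\psi(R)=R^2\log\frac1{F(e^{-R})},\qquad R_m=\inf\{R>0:\psi(R)\ge\log m\}.
\]
Up to constants, $R_m$ is the largest $R$ for which the grid contains a square of side $R$ with all rates below $e^{-R}$. The function $\psi(R)/R^2$ is finite and non-decreasing, and (\ref{F_assumption}) implies $R_m\to\infty$ and $R_m=O(\sqrt{\log m})$.

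\subsubsection{Statement of results}

\begin{theorem}\label{mixing_theorem}
Assume (\ref{F_assumption}). There are $c,C>0$, depending only on $F$, such that on both $\bT_m$ and $\sT_m$, with high probability, the dynamics are irreducible on $\sG$ and
\[
e^{cR_m}\le\frac1{\gap}\le e^{CR_m},\qquad \frac1{\gap}\le t_{\mix}\le e^{CR_m}(\log m)^6.
\]
\end{theorem}

\begin{cor}\label{example_corollary}
With high probability, $\log t_{\mix}$ and $\log(1/\gap)$ both have order $\sqrt{\log m}$ if the rates are Bernoulli with any parameter $p\in(0,1)$. Both have order $(\log m)^{1/3}$ if the rates are uniform on $[0,1]$.
\end{cor}
\begin{proof}
In the two cases $\psi(R)=R^2|\log(1-p)|$ and $\psi(R)=R^3$.
\end{proof}

The mixing time is now set by rare features of the disorder. The next theorem shows that the transition to equilibrium is nonetheless abrupt.

\begin{theorem}\label{cutoff_theorem}
Let the rates on $\bT_m$ be Bernoulli with parameter $p\in(0,1)$. There is a deterministic set $\sE$ of integers with
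\[
\sum_{m\in\sE,\ m\le X}\frac1m=O\big((\log X)^{3/4}\big)
\]
such that, for each $\epsilon\in(0,\frac12)$, the ratio $t_{\mix}(\epsilon)/t_{\mix}(1-\epsilon)$ tends to $1$ in probability as $m\to\infty$ outside $\sE$.
\end{theorem}

The characters of $\sG$ are the functions $\xi$ from the graph to $\bR/\zed$ which vanish at the sink and are harmonic modulo 1. Write $\|\cdot\|$ for the distance to the nearest integer. Theorem \ref{mixing_theorem} rests on the following estimate.

\begin{theorem}\label{continuation_theorem}
Assume (\ref{F_assumption}). There is $C>0$ such that the following holds with high probability on both graphs. For every character $\xi$ and every $x\in V$ with $\|\xi_x\|\ge\frac18$, there is $y\in V$ within sup-norm distance $(\log m)^2$ of $x$ such that
\[
r_y\|\xi_y\|^2\ge e^{-CR_m}.
\]
\end{theorem}

The exponent is optimal up to the constant, by Lemma \ref{slow_lemma}. No such estimate holds for all driving sets of density close to one. For example, the function equal to $\frac12$ on the diagonal $x_1-x_2\equiv1$ of $\bT_m$, and to $0$ elsewhere, is a character. Switching off these $m$ sites therefore makes the chain reducible.

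Several questions are left open. The constants in Theorem \ref{mixing_theorem} are not matched, it is not decided whether $\sE$ can be removed, and only the square lattice is treated. The results concern mixing alone and say nothing about the planar avalanche exponents.

\subsection{Discussion of method}
As in \cite{HJL19} and \cite{HS21}, the walk is diagonalized by the characters. In those articles a lower bound on the gap comes from the fact that a non-zero character is large somewhere. Here it has to be shown that a character cannot be exponentially small at all of the driven sites.

This is done in three steps. First, the Laplace equation modulo 1 determines a function at one site from its values at four others. This rule is a bootstrap percolation which spreads from a set of any positive density, and it controls a character outside a dilute set of bad blocks. Second, small clusters of bad blocks are crossed row by row. The remaining clusters may have diameter as large as $R_m^2$, which is too long to cross in this way, but their total area near any point is $O(R_m^2)$. Third, below a lowest point at which the character is large, it lifts to a real harmonic function. There a theorem of Buhovsky, Logunov, Malinnikova and Sodin \cite{BLMS22} gives a loss exponential in the square root of the area.

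Slow characters are obtained by placing a high derivative of the Green's function in a region with small rates. For the cut-off, a slowest character is shown to be localized, so that its environment can be copied to a larger torus. Since the typical gap varies slowly with $m$, most tori carry many nearly independent characters whose eigenvalues are comparable to the gap. This gives $\gap\cdot t_{\mix}\to\infty$, and a theorem of Blachar, Hermon and Salez \cite{BHS26} then yields the cut-off.

\subsection{Historical review}
The description of the spectrum by functions harmonic modulo 1, and mixing bounds for uniform driving on general graphs, are due to Jerison, Levine and Pike \cite{JLP19}. Row by row elimination in the sandpile group appears in the work of Dhar, Ruelle, Sen and Verma \cite{DRSV95}, who showed that the sites along one side of a rectangle generate the group. The criterion of \cite{BHS26} reduces the cut-off for many abelian walks to the condition $\gap\cdot t_{\mix}\to\infty$, but it does not estimate either factor.

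The theorem of \cite{BLMS22} concerns real functions which are bounded on a set of density close to one. Ding and Smart \cite{DS20} developed its method in the presence of a random potential. The diagonal example above shows that the theorem fails modulo 1. Growth from a nucleus, as used in Section \ref{continuation_section}, is the argument of Straley and van Enter \cite{vE87} for bootstrap percolation. The slowing of a chain by rare regions is familiar from the Griffiths regime of dilute magnets; see Cesi, Maes and Martinelli \cite{CMM97}.

\section{Notation and conventions}
Write $e(t)=e^{2\pi it}$, and recall that
\begin{equation}\label{cosine}
8\|t\|^2\le1-\cos2\pi t\le2\pi^2\|t\|^2.
\end{equation}
The notations $A\ll B$ and $A=O(B)$ are interchangeable. Constants may depend on $F$, and $m$ is always assumed large.

Distances are measured in the sup norm $|\cdot|$, and $Q_r(x)=\{y:|y-x|\le r\}$. The Laplacian is $\Delta f(x)=4f(x)-\sum_{y\sim x}f(y)$, and $D_if(x)=f(x+e_i)-f(x)$. A real function is harmonic in a rectangle if $\Delta f=0$ at its interior points. A function is harmonic modulo 1 if $\Delta f\equiv0\bmod1$.

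Both graphs are quotients of $\zed^2$ under a map $\pi$. For $\bT_m$, this is reduction modulo $m$. For $\sT_m$, the map $\pi$ identifies points related by reflections in the lines $x_i\in m\zed$, and sends those lines to the sink. In a square of side less than $m$, each $x\in V$ has at most four preimages.

\subsection{Results from classical analysis}
If $u$ is harmonic in $Q_r(x)$ and $r\ge2$, then
\begin{equation}\label{gradient}
|D_iu(x)|\ll r^{-1}\max_{Q_r(x)}|u|,
\end{equation}
see \cite[Section 6.3]{LL10}. Let $g_M$ be the mean zero Green's function of $\bT_M$, so that $\Delta g_M=\delta_0-M^{-2}$. By the derivative estimates of \cite{HJL19} and \cite[Section 3.2]{HS21}, uniformly in $M$,
\begin{equation}\label{green}
|D_iD_jg_M(x)|\ll(1+|x|)^{-2}.
\end{equation}

\begin{theorem}[{\cite[Theorem (A)]{BLMS22}}]\label{BLMS_theorem}
There are absolute constants $\epsilon_0,C_0,n_0>0$ with the following property. If $n\ge n_0$, $u$ is harmonic in $Q_{2n}(z)$, and $|u|\le1$ at all but $\epsilon_0n^2$ points of this square, then $|u|\le e^{C_0n}$ on $Q_n(z)$.
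\end{theorem}

The statement in \cite{BLMS22} is for functions harmonic on $\zed^2$. This is no restriction, since a function harmonic in a square may be extended harmonically one layer at a time.

\begin{theorem}[{\cite[Theorem 1]{BHS26}}]\label{BHS_theorem}
Consider an irreducible continuous time random walk on a finite abelian group, with total jump rate 1 and least positive jump probability $\mu_*$. For $\epsilon\in(0,\frac12)$,
\[
t_{\mix}(\epsilon)-t_{\mix}(1-\epsilon)\le C_\epsilon\left(\frac{t_{\mix}}{\gap}\max\Big(1,\log\frac1{\mu_*t_{\mix}}\Big)\right)^{1/2}.
\]
\end{theorem}

\section{Unique continuation modulo 1}\label{continuation_section}
Set $R=2R_m$, $q=F(e^{-R})$ and $S=\{x\in V:r_x>e^{-R}\}$. There is a constant $q_0$ such that
\begin{equation}\label{q_bounds}
0<q\le q_0<1,\qquad R^2\log(1/q)\ge\log m.
\end{equation}
A site of $\zed^2$ is called \emph{driven} if $\pi$ maps it to $S$ or to the sink.

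Let $\xi:\zed^2\to\bR/\zed$ be harmonic modulo 1. The value of $\xi$ at one neighbor of a site $z$ is an integer combination of its values at $z$ and the other three neighbors. The absolute values of the coefficients sum to 7. Call this step an \emph{elimination}. In particular,
\begin{equation}\label{row}
\xi(x)=4\xi(x-e_2)-\xi(x-2e_2)-\xi(x-e_2-e_1)-\xi(x-e_2+e_1).
\end{equation}

\subsection{Growth from a nucleus}
Let $\Diamond_k(z)$ be the $\ell^1$ ball of radius $k$ about $z$. The layer $\Diamond_{k+1}(z)\setminus\Diamond_k(z)$ consists of four corners and the four \emph{sides}
\[
z+\{(\pm i,\pm(k+1-i)):1\le i\le k\}.
\]
Say that $z$ \emph{grows to radius $n$} if all of $\Diamond_1(z)$ is driven and, for $1\le k<n$, each of these four sides contains a driven site.

\begin{lemma}\label{growth_lemma}
If $z$ grows to radius $n$, then all of $\Diamond_n(z)$ is reached from its driven sites by eliminations within $\Diamond_n(z)$.
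\end{lemma}
\begin{proof}
Take $z=0$ and suppose $\Diamond_k$ has been reached. For $1\le i\le k-1$, the equation at $(i,k-i)$ involves three points of $\Diamond_k$ and two consecutive points of a side. Hence one driven point determines the entire side. The corner $(k+1,0)$ is then found from the equation at $(k,0)$. The other sides and corners are symmetric.
\end{proof}

Tile $\zed^2$ by the \emph{blocks} $Q_\ell(y)$, $y\in(2\ell+1)\zed^2$. A block is \emph{good} if all of its sites are driven, or if one of its sites grows to radius $4\ell$. Otherwise it is \emph{bad}. Sites are called good or bad according to their block. The type of a block depends only on the driven sites in $Q_{5\ell}(y)$. By Lemma \ref{growth_lemma}, on a good block,
\begin{equation}\label{good_bound}
\|\xi\|\le K\max\{\|\xi(w)\|:w\in Q_{5\ell}(y)\text{ driven}\},\qquad K=7^{(10\ell+1)^2}.
\end{equation}

\begin{lemma}\label{block_lemma}
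For each $\delta\in(0,1)$ there are $\ell\ge1$ and $c_1>0$ such that every block is bad with probability at most $\delta q^{c_1}$.
\end{lemma}
\begin{proof}
The block contains a square of side $\ell$ on which $\pi$ is injective. Put $n=\lfloor\sqrt\ell\rfloor$, and place $\gg\ell$ disjoint diamonds of radius $n$ in this square. Their centers grow to radius $n$ independently, each with probability at least
\[
(1-q_0)^5\prod_{k\ge1}(1-q_0^k)^4>0.
\]
The probability that some diagonal segment of $n$ sites in $Q_{5\ell}(y)$ contains no driven site is $O(\ell^2q_0^{n/4})$. If there is no such segment, then a site of the block which grows to radius $n$ also grows to radius $4\ell$. So for large $\ell$ the block is bad with probability at most $\delta^2$.

The probability is also at most $(2\ell+1)^2q$, and hence at most
\[
\delta\min\big(\delta^2,(2\ell+1)^2q\big)^{1/2}.
\]
Treating $q\le(2\ell+1)^{-4}$ and $q>(2\ell+1)^{-4}$ separately shows that this is at most $\delta q^{c_1}$ for small $c_1$.
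\end{proof}

\subsection{Clusters of bad blocks}
A \emph{cluster} is a maximal connected union of bad blocks, where blocks meeting at a corner count as adjacent. A site within distance 2 of a cluster either belongs to it or is good. Applying (\ref{row}) to the rows of a cluster from the bottom up gives the following bound. If the cluster has $j$ blocks, and $\|\xi\|\le\eta$ at the good sites within distance 2 of it, then
\begin{equation}\label{cluster_bound}
\|\xi\|\le7^{(2\ell+1)j}\eta\quad\text{on the cluster.}
\end{equation}

\begin{lemma}\label{cluster_lemma}
There are $\ell$ and $A$, depending only on $F$, with the following property. Fix $\theta,b>0$. With high probability, for every $x\in[0,2m)^2$, the clusters of at least $\theta R$ blocks which meet $Q_{(\log m)^b}(x)$ contain at most $AR^2$ blocks altogether.
\end{lemma}
\begin{proof}
Suppose that the bound fails at $x$. Take the clusters one at a time, truncating the last if necessary. This produces disjoint connected sets of bad blocks, each meeting the square and each of size at least $\theta R$, whose total size $k$ satisfies $AR^2\le k\le AR^2+O(R)$.

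There are at most $k/(\theta R)$ sets. Choosing their sizes, a starting block for each, and their shapes shows that there are at most
\[
C_2^k(\log m)^{3bk/(\theta R)}
\]
such families, with $C_2$ absolute.

The family lies in a square of side less than $m$. So there is an absolute constant $J$ such that at least $k/J$ of its blocks depend on disjoint sets of rates. Choose $\delta$ with $C_2\delta^{1/J}\le\frac12$, and take $\ell,c_1$ from Lemma \ref{block_lemma}. Since $R\log\log m=o(\log m)$, (\ref{q_bounds}) gives
\[
(\log m)^{3b/(\theta R)}\le q^{-c_1/(2J)}.
\]
The probability of failure at $x$ is therefore at most
\[
\sum_{k\ge AR^2}2^{-k}q^{c_1k/(2J)}\le2m^{-c_1A/(2J)}.
\]
Take $A=6J/c_1$ and sum over $x$.
\end{proof}

From now on $\ell$ and $A$ are fixed, and $L=\lfloor(\log m)^2\rfloor$.

\begin{proposition}\label{continuation_prop}
There is $C_1>0$ such that the following holds with high probability. Let $x_0\in[0,2m)^2$, and let $\xi:\zed^2\to\bR/\zed$ be harmonic modulo 1. If $\|\xi\|\le e^{-C_1R}$ at every driven site of $Q_L(x_0)$, then $\|\xi(x_0)\|<\frac18$.
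\end{proposition}
\begin{proof}
Assume the conclusion of Lemma \ref{cluster_lemma} with $\theta=1$ and $b=2$. Let $U$ be the union of the clusters with at least $R$ blocks, so that $|U\cap Q_L(x_0)|\le A'R^2$ with $A'=(2\ell+1)^2A$. By (\ref{good_bound}) and (\ref{cluster_bound}),
\begin{equation}\label{off_U}
\|\xi\|\le\eta:=K7^{(2\ell+1)R}e^{-C_1R}\quad\text{on }Q_{L/2}(x_0)\setminus U.
\end{equation}
Let $n=\lceil(A'/\epsilon_0)^{1/2}R\rceil$, and choose $C_1$ so large that
\begin{equation}\label{C1_choice}
7^{2n}e^{C_0n}\eta<\tfrac18.
\end{equation}
Put $B=\{x:\|\xi(x)\|\ge\frac18\}$. Then $B\cap Q_{L/2}(x_0)\subset U$.

Suppose $x_0\in B$. Starting at $x_0$, move repeatedly to a strictly lower point of $B$ within distance $5n$, for as long as one exists. The points visited are distinct and lie in $U$. So the process stops after at most $A'R^2$ steps, at a point $x\in B$ with $|x-x_0|\ll R^3=o(L)$. The rectangle
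\[
P=\{y:|y_1-x_1|\le5n,\ x_2-5n\le y_2<x_2\}
\]
contains no point of $B$.

Let $f$ be the representative of $\xi$ on $P$ with values in $(-\frac18,\frac18)$. At interior points, $\Delta f$ is an integer of absolute value less than 1. Hence $f$ is harmonic in $P$.

For $|j|\le3n$, the square of radius $2n$ about $x+(j,-2n-1)$ lies in $P$. By (\ref{off_U}), $|f|\le\eta$ at all but $\epsilon_0n^2$ of its points. Theorem \ref{BLMS_theorem} now gives $|f|\le e^{C_0n}\eta$ on the two rows at heights $x_2-2n-1$ and $x_2-2n$, within horizontal distance $3n$ of $x$.

Apply (\ref{row}) for $2n$ further rows, losing one site at each end in each row. The result is $\|\xi(x)\|\le7^{2n}e^{C_0n}\eta$. By (\ref{C1_choice}), this contradicts $x\in B$.
\end{proof}

\section{The sandpile group and dual group}
The facts recalled here may be found in \cite{JLP19} and \cite[Section 4]{HS21}. Let $\Delta'$ be the Laplacian with the row and column of the sink removed. Then $\sG\cong\zed^V/\Delta'\zed^V$, and adding a chip at $x$ is translation by $\delta_x$. The dual group $\hat\sG$ consists of the functions $\xi:V\to\bR/\zed$ with $\Delta'\xi\equiv0$, extended by 0 at the sink.

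Start the walk at the identity, and write $\chi_\xi(g)=e(\xi\cdot g)$. The numbers of chips added at different sites are independent Poisson variables, so
\begin{equation}\label{fourier}
\E\,\chi_\xi(X_t)=\exp\Big(t\sum_{x\in V}r_x(e(\xi_x)-1)\Big).
\end{equation}
Accordingly,
\begin{equation}\label{gap_formula}
\gap=\min_{\xi\ne0}E(\xi),\qquad E(\xi)=\sum_{x\in V}r_x(1-\cos2\pi\xi_x).
\end{equation}
The walk is irreducible exactly when the gap is positive. Testing against one character, and applying Cauchy--Schwarz and Plancherel, give respectively
\begin{equation}\label{tv_bounds}
2d(t)\ge e^{-t\cdot\gap},\qquad4d(t)^2\le\sum_{\xi\ne0}e^{-2tE(\xi)}.
\end{equation}

Each $\xi\in\hat\sG$ lifts to a function on $\zed^2$ which is harmonic modulo 1 at every site and vanishes above the sink. On $\bT_m$, use the periodic extension; the equation at the sink holds because the values of $\Delta\xi$ sum to zero. On $\sT_m$, use the extension which is odd in each line $x_i\in m\zed$.

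\begin{proof}[Proof of Theorem \ref{continuation_theorem}]
Apply Proposition \ref{continuation_prop} to the lift of $\xi$, at a preimage of $x$. It gives a driven site within distance $L$ at which $\|\xi\|>e^{-C_1R}$. The image $y$ of this site is not the sink, so $r_y>e^{-R}$.
\end{proof}

Let $b(\xi)=\#\{x\in V:\|\xi_x\|\ge\frac18\}$.

\begin{lemma}\label{counting_lemma}
If $\xi\ne0$ then $b(\xi)\ge1$. The number of $\xi$ with $b(\xi)=k$ is at most $(9^5m^2)^k$.
\end{lemma}
\begin{proof}
Let $f$ be the representative of $\xi$ with values in $[-\frac12,\frac12)$. The integer vector $\nu=\Delta'f$ determines $f$ and satisfies $|\nu|\le4$. It vanishes at $x$ unless $|f|\ge\frac18$ at $x$ or at a neighbor of $x$. Both claims follow.
\end{proof}

\section{Spectral estimates}

\subsection{The spectral gap}

\begin{lemma}\label{energy_lemma}
With high probability, every $\xi\ne0$ satisfies
\[
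E(\xi)\ge8e^{-CR_m}\max\left(1,\frac{b(\xi)}{(2L+1)^2}\right).
\]
\end{lemma}
\begin{proof}
Theorem \ref{continuation_theorem} assigns a vertex $y$ to each of the $b(\xi)\ge1$ vertices at which $\|\xi\|\ge\frac18$. No $y$ is used more than $(2L+1)^2$ times. Now apply (\ref{cosine}).
\end{proof}

\begin{lemma}\label{slow_lemma}
With high probability, $\gap\le e^{-cR_m}$.
\end{lemma}
\begin{proof}
Let $h=\lfloor R_m/6\rfloor$, so that $\psi(h)\le\frac19\psi(R_m/2)\le\frac19\log m$. The probability that all rates in a given square of radius $h$ are at most $e^{-h}$ is
\[
F(e^{-h})^{(2h+1)^2}\ge e^{-9\psi(h)}\ge m^{-1}.
\]
There are $\gg m^2/\log m$ disjoint such squares in $[\frac m4,\frac{3m}4]^2$. With high probability one of them, say $Q_h(z)$, has this property.

Let $w=D_1^kg_M$, where $M=m$ for $\bT_m$ and $M=2m$ for $\sT_m$. The function $D_1^2g_M$ is harmonic away from three points adjacent to or near the origin. Suppose $|x|\ge C_3k$, with $C_3$ a large absolute constant. Start from (\ref{green}) on $Q_{|x|/2}(x)$, and apply (\ref{gradient}) $k-2$ times with radius $\lfloor|x|/2k\rfloor$. This gives
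\begin{equation}\label{multipole}
|w(x)|\ll(Ck/|x|)^{k-2}|x|^{-2}\ll2^{-k}|x|^{-2}.
\end{equation}

Take $k=\lfloor h/C_3\rfloor$. On $\bT_m$ set $f(x)=w(x-z)-w(-z)$. On $\sT_m$ set $f(x)=\sum_\sigma\sgn(\sigma)\,w(\sigma x-z)$, where $\sigma$ runs over the group of order four generated by reflections in the axes. In both cases $f$ vanishes at the sink and $\Delta f=D_1^k\delta_z$ on $V$. So $f$ defines a character $\xi$. By (\ref{multipole}),
\[
\sum_{x\in V\setminus Q_h(z)}f(x)^2\ll4^{-k}.
\]

Suppose $\xi=0$. Then $f$ is a non-zero integer function supported in $Q_h(z)$. Its Laplacian is non-zero just above a highest point of its support, and just below a lowest point. This is impossible, since $D_1^k\delta_z$ is supported in one row. Hence $\xi\neq0$, and
\[
\gap\le E(\xi)\le2(2h+1)^2e^{-h}+O(4^{-k})\le e^{-cR_m}.\qedhere
\]
\end{proof}

\subsection{Replication of slow characters}
In this subsection the graph is the torus and the rates are Bernoulli, so that $S=\{x:r_x=1\}$ and $R$ has order $\sqrt{\log m}$. Give the sink an independent Bernoulli rate as well. This has no effect on the dynamics and makes $S$ translation invariant in law. Define
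\[
\kappa_m=\min_{\xi\ne0}\sum_{x\in S}\|\xi_x\|^2.
\]
By (\ref{cosine}) and the two preceding lemmas, there are $c_2,C_4>0$ such that, with high probability,
\begin{equation}\label{kappa_range}
e^{-C_4\sqrt{\log m}}\le\kappa_m\le e^{-c_2\sqrt{\log m}}.
\end{equation}

Let $\rho=\lfloor(\log m)^{30}\rfloor$, $M\ge m$ and $0<a\le e^{-c_2\sqrt{\log m}}$. All estimates below are uniform in $M$ and $a$. Call a set $P\subset Q_\rho(0)$ a \emph{trap} if there is $\Phi:\bT_M\to\bR$, with $\Delta\Phi$ integer valued, such that
\begin{equation}\label{trap}
\|\Phi(0)\|\ge\tfrac1{10},\qquad\sum_{x\in P}\|\Phi(x)\|^2\le2a,\qquad|\Phi(x)|\le\frac{\sqrt a\,(\log m)^6}{|x|^2}\ \text{ for }|x|>\rho.
\end{equation}

\begin{lemma}\label{trap_lemma}
Outside an event of probability $o(1)$, if $\kappa_m\le a$ then $(S-z)\cap Q_\rho(0)$ is a trap for some $z\in\bT_m$.
\end{lemma}
\begin{proof}
Put $d=(\log m)^{28}$. Assume that every square of radius $\sqrt d$ contains $\gg d$ points of $S$, which holds with high probability by Chernoff's inequality. Assume also the conclusion of Lemma \ref{cluster_lemma}, with $b=31$ and a small constant $\theta$.

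Let $\xi$ achieve $\kappa_m$. Let $f:\zed^2\to[-\frac12,\frac12)$ represent its lift, and let $\nu=\Delta f$. By Lemma \ref{counting_lemma} there is $z\in[0,m)^2$ with $|f(z)|\ge\frac18$. The argument takes place within distance $(\log m)^{31}$ of $z$, where every cluster has $O(\log m)$ sites.

\emph{Active clusters.} By (\ref{good_bound}), $|f|\le K\sqrt a$ at good sites. For a cluster $\sC$, let $\sC^+$ consist of $\sC$ and its nearest neighbors. These sets are disjoint, and $\nu$ vanishes outside their union. Let $\nu_\sC=\nu\one_{\sC^+}$, and call $\sC$ \emph{active} if $\nu_\sC\ne0$.

On an inactive cluster, $|f|\le K\sqrt a$ by the maximum principle. In particular $z$ lies in an active cluster. An active cluster contains a site with $|f|\ge\frac18$, so by (\ref{cluster_bound}) it has at least $\theta R$ blocks if $\theta$ is small. Thus the active clusters in the region have $O(\log m)$ sites altogether.

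Let $\sA$ be the union of the active clusters which can be reached from $z$ by jumps of length at most $d$ between active clusters. Then $|\sA|\ll\log m$ and $\sA\subset Q_{\rho/2}(z)$.

\emph{Construction of $\Phi$.} For a cluster $\sC\subset\sA$, put
\[
s_\sC=\Delta(f\one_\sC)-\nu_\sC=-\one_{\sC^+}\Delta(f\one_{\sC^c}).
\]
The last expression involves only good sites, so $|s_\sC|\le8K\sqrt a$.

The sum and the first moments of $\Delta(f\one_\sC)$ vanish. So the sum of $s_\sC$, and its first moments about a point of $\sC$, are integers. They have size $O(\sqrt a(\log m)^2)$, and therefore vanish as well.

Identify a neighborhood of $z$ with a subset of $\bT_M$, and set
\[
u=\sum_{\sC\subset\sA}g_M*s_\sC,\qquad\Phi=f\one_\sA-u.
\]
Then $\Delta\Phi=\sum_{\sC\subset\sA}\nu_\sC$ is integer valued. Expand $g_M$ to first order over each $\sC^+$, which has diameter $O(\log m)$. The vanishing moments and (\ref{green}) give
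\begin{equation}\label{u_bound}
|u(x)|\ll\frac{\eta}{(1+\dist(x,\sA))^2},\qquad\eta=\sqrt a\,(\log m)^5.
\end{equation}
After translating $z$ to $0$, this proves the first and third conditions in (\ref{trap}).

\emph{The sum over driven sites.} Consider $H=f-\Phi=f\one_{\sA^c}+u$. For each $x\in\sA$, this function is harmonic and $O(\eta)$ in $Q_{d/2}(x)$. By (\ref{gradient}), it varies by $O(\eta d^{-1/2})$ on $Q_{\sqrt d}(x)$.

The latter square contains $\gg d$ points of $S$ outside $\sA$. By $\kappa_m\le a$ and (\ref{u_bound}), the sum of $H^2$ over these points is $O(\eta^2\log m)$. It follows that
\[
|H|\ll\eta\,(\log m)^{1/2}d^{-1/2}\quad\text{on }Q_{\sqrt d}(x).
\]

Let $N$ be the set of points within distance $d^{1/4}$ of $\sA$, so that $|N|\ll d^{1/2}\log m$. The preceding bound and (\ref{u_bound}) give
\[
\|H\|_{\ell^2(N)}+\|u\|_{\ell^2(N^c)}\ll\eta\,d^{-1/4}\log m=o(\sqrt a).
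\]
Now $\Phi=f-H$ on $N$ and $\Phi=-u$ off $N$. So the $\ell^2$ norm of $\Phi$ on $S\cap Q_\rho(z)$ is at most $(1+o(1))\sqrt a$. This is the second condition in (\ref{trap}).
\end{proof}

\begin{proposition}\label{replication_prop}
Fix $\delta>0$ and $k\ge1$. Suppose that $0<a\le e^{-c_2\sqrt{\log m}}$, that $\Prob(\kappa_m\le a)\ge\delta$, and that $M\ge m(\log m)^{40}$. Then, with probability $1-o(1)$ as $m\to\infty$, the torus $\bT_M$ has distinct non-zero characters $\xi_1,\dots,\xi_k$ with
\begin{equation}\label{replicas}
\sum_{x\in S}\|\xi_i(x)\|^2\le3a,\qquad\sum_{x\in S}\|\xi_i(x)\|\,\|\xi_j(x)\|=o(a)\quad(i\ne j).
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{trap_lemma} and a union bound over $z$, a Bernoulli subset of $Q_\rho(0)$ is a trap with probability at least $\delta/(2m^2)$. The torus $\bT_M$ contains $\gg M^2/\rho^2$ disjoint squares of radius $\rho$ at distance at least $M/4$ from the sink. Since $M^2/(m\rho)^2\to\infty$, with probability $1-o(1)$ at least $k$ of them are traps.

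Let $z_1,\dots,z_k$ be their centers, let $\Phi_i$ be the functions in (\ref{trap}), and put
\[
\xi_i(x)=\Phi_i(x-z_i)-\Phi_i(-z_i)\bmod1.
\]
These are characters. By the third condition in (\ref{trap}), the constant $\Phi_i(-z_i)$ has $\ell^2(\bT_M)$ norm $o(\sqrt a)$, and so does $\Phi_i(\cdot-z_i)$ restricted to the complement of $Q_\rho(z_i)$. This gives the first bound in (\ref{replicas}). The second follows from Cauchy--Schwarz, because the squares are disjoint.

Finally, $\|\xi_i(z_i)\|\ge\frac1{10}-o(1)$, while $\|\xi_j(z_i)\|=o(1)$ for $j\ne i$. So the characters are non-zero and distinct.
\end{proof}

\section{Mixing analysis}

\begin{proof}[Proof of Theorem \ref{mixing_theorem}]
Lemmas \ref{energy_lemma} and \ref{slow_lemma} give the bounds on the gap, and hence irreducibility. The first inequality in (\ref{tv_bounds}) gives $t_{\mix}\ge1/\gap$.

Let $t=e^{CR_m}(\log m)^6$, with $C$ as in Lemma \ref{energy_lemma}. Then $2tE(\xi)\ge b(\xi)(\log m)^2$ for all $\xi\ne0$. By (\ref{tv_bounds}) and Lemma \ref{counting_lemma},
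\[
4d(t)^2\le\sum_{k\ge1}\left(9^5m^2e^{-(\log m)^2}\right)^k=o(1).\qedhere
\]
\end{proof}

\subsection{Proof of cut-off}
Return to Bernoulli rates on the torus. Let $a_m$ be a median of $\kappa_m$, which lies in the range (\ref{kappa_range}). Proposition \ref{replication_prop} has two consequences when $M\ge m(\log m)^{40}$:
\begin{equation}\label{median}
a_M\le3a_m,\qquad\Prob(\kappa_m\le a_M/4)=o(1).
\end{equation}
For the first, take $a=a_m$. If the second failed along a subsequence, then taking $a=a_M/4$ would give $\kappa_M\le\frac34a_M$ with probability tending to 1. This is impossible for a median.

\begin{proof}[Proof of Theorem \ref{cutoff_theorem}]
\emph{The exceptional set.} Let $m_j=\lceil\exp(j^{4/3})\rceil$, so that $m_{j+1}\ge m_j(\log m_{j+1})^{40}$ for large $j$. Call $j$ \emph{irregular} if $a_{m_j}>9a_{m_{j+3}}$. Let $\sE$ be the union of the intervals $[m_{j+1},m_{j+2})$ over irregular $j$.

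If $j$ is large and irregular, and $j'\ge j+4$, then (\ref{median}) gives
\[
a_{m_{j'}}\le3a_{m_{j+3}}\le a_{m_j}/3.
\]
On the other hand, $\log(1/a_{m_j})\ll j^{2/3}$ by (\ref{kappa_range}). So there are $O(J^{2/3})$ irregular indices up to $J$. Each contributes $O(J^{1/3})$ to $\sum_{m\in\sE}1/m$. Since $\log m_J\sim J^{4/3}$, the set $\sE$ has the claimed size.

\emph{Comparison with the relaxation time.} Let $m\in[m_{j+1},m_{j+2})$ with $j$ not irregular, and put $a=a_{m_j}$. By (\ref{median}), applied to $m$ and $m_{j+3}$, with high probability
\begin{equation}\label{gap_lower}
\gap\ge8\kappa_m\ge2a_{m_{j+3}}\ge\tfrac29a.
\end{equation}

Fix $T>0$ and $k\ge1$. By Proposition \ref{replication_prop}, applied to $m_j$ and $m$, with high probability $\bT_m$ has characters $\xi_1,\dots,\xi_k$ satisfying (\ref{replicas}). These are used in the second moment method of Diaconis and Shahshahani \cite{DS87}.

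Set $t=T/a$, $\chi_i=\chi_{\xi_i}$ and $\zeta_i=\E\,\chi_i(X_t)$. By (\ref{cosine}) and (\ref{fourier}), $|\zeta_i|\ge e^{-6\pi^2T}$. For $i\ne i'$, (\ref{fourier}) and (\ref{replicas}) give
\[
\frac{\E\big[\chi_i(X_t)\overline{\chi_{i'}(X_t)}\big]}{\zeta_i\overline{\zeta_{i'}}}=\exp\Big(t\sum_{x\in S}\big(e(\xi_i(x))-1\big)\big(e(-\xi_{i'}(x))-1\big)\Big)=1+o(1).
\]
Let $Y=k^{-1}\sum_i\chi_i/\zeta_i$. Under the law of $X_t$, it has mean 1 and variance at most $e^{12\pi^2T}/k+o(1)$. Under $\bU$, by orthogonality of characters, it has mean 0 and variance at most $e^{12\pi^2T}/k$. Chebyshev's inequality, applied to the event $|Y|\ge\frac12$, gives
\[
d(T/a)\ge1-8e^{12\pi^2T}/k-o(1).
\]
Choosing $k$ large in terms of $T$ shows that $t_{\mix}\ge T/a$ with high probability. Since $T$ is arbitrary, (\ref{gap_lower}) implies that $\gap\cdot t_{\mix}\to\infty$ in probability outside $\sE$.

\emph{Conclusion.} Rescale time so that the total jump rate is 1. This multiplies the mixing time by $|S\cap V|$, while $\mu_*\ge|S\cap V|^{-1}$. So the product $\mu_*t_{\mix}$ in Theorem \ref{BHS_theorem} is at least the original mixing time, which exceeds 1 with high probability by Theorem \ref{mixing_theorem}. Hence
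\[
\frac{t_{\mix}(\epsilon)-t_{\mix}(1-\epsilon)}{t_{\mix}}\le\frac{C_\epsilon}{\sqrt{\gap\cdot t_{\mix}}}\to0
\]
in probability outside $\sE$. For $\epsilon\le\frac1{2e}$, the time $t_{\mix}$ lies between $t_{\mix}(1-\epsilon)$ and $t_{\mix}(\epsilon)$, and the theorem follows. Larger $\epsilon$ are covered by monotonicity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BTW88}
Bak, P., C. Tang, and K. Wiesenfeld. ``Self-organized criticality.'' \emph{Phys. Rev. A} 38 (1988): 364--374.

\bibitem{BHS26}
Blachar, G., J. Hermon, and J. Salez. ``Cutoff on abelian groups.'' arXiv:2611.23180 (2026).

\bibitem{BLMS22}
Buhovsky, L., A. Logunov, E. Malinnikova, and M. Sodin. ``A discrete harmonic function bounded on a large portion of $\zed^2$ is constant.'' \emph{Duke Math. J.} 171 (2022): 1349--1378.

\bibitem{CMM97}
Cesi, F., C. Maes, and F. Martinelli. ``Relaxation of disordered magnets in the Griffiths' regime.'' \emph{Commun. Math. Phys.} 188 (1997): 135--173.

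\bibitem{D90}
Dhar, D. ``Self-organized critical state of sandpile automaton models.'' \emph{Phys. Rev. Lett.} 64 (1990): 1613--1616.

\bibitem{DRSV95}
Dhar, D., P. Ruelle, S. Sen, and D.-N. Verma. ``Algebraic aspects of abelian sandpile models.'' \emph{J. Phys. A} 28 (1995): 805--831.

\bibitem{DS87}
Diaconis, P., and M. Shahshahani. ``Time to reach stationarity in the Bernoulli--Laplace diffusion model.'' \emph{SIAM J. Math. Anal.} 18 (1987): 208--218.

\bibitem{DS20}
Ding, J., and C. K. Smart. ``Localization near the edge for the Anderson Bernoulli model on the two dimensional lattice.'' \emph{Invent. Math.} 219 (2020): 467--506.

\bibitem{vE87}
van Enter, A. C. D. ``Proof of Straley's argument for bootstrap percolation.'' \emph{J. Stat. Phys.} 48 (1987): 943--945.

\bibitem{HJL19}
Hough, R. D., D. C. Jerison, and L. Levine. ``Sandpiles on the square lattice.'' \emph{Commun. Math. Phys.} 367 (2019): 33--87.

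\bibitem{HS21}
Hough, R., and H. Son. ``Cut-off for sandpiles on tiling graphs.'' arXiv:1902.04174 (2019).

\bibitem{JLP19}
Jerison, D. C., L. Levine, and J. Pike. ``Mixing time and eigenvalues of the abelian sandpile Markov chain.'' \emph{Trans. Amer. Math. Soc.} 372 (2019): 8307--8345.

\bibitem{LL10}
Lawler, G. F., and V. Limic. \emph{Random walk: a modern introduction.} Cambridge University Press, 2010.

\end{thebibliography}

\end{document}
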